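\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[titletoc,title]{appendix}
\usepackage{parskip}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathrm{R}}
\newcommand{\Lf}{\mathrm{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title{\bf\Large{Orbital Angular Momentum Selection Rules in the Front Form for All Masses and Spins}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a selection rule for the change $\Delta l^3$ of light-front orbital angular momentum which applies to particles of any mass and spin and does not assume renormalizability. Suppose that the $N$-point tree amplitudes of a unitary theory have finitely many poles and grow at fixed angle no faster than $E^{\gamma_N}$. If $\gamma_4<2r$ and $\gamma_N<r(N-2)+1$ for a positive integer $r$, then $|\Delta l^3|\le r(N-2)$ exactly, at every energy. The case $r=1$ contains the rule of Chiu and Brodsky, and $r=2$ covers gravity, including massive Kaluza--Klein gravitons on a torus. Both bounds are attained for every $N$, and none of the growth conditions can be relaxed. We also show, without perturbation theory, that the range of $\Delta l^3$ is an invariant of the full Lorentz group, and that its length is at least twice the spin of any massive particle in the process. It follows that tree unitarity excludes interacting massive particles of spin greater than one, and that the 81 tree amplitudes of four massive vector bosons in any renormalizable theory lie in an explicit space of dimension 21.
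\end{abstract}

\section{Introduction}
The exchange of spin and orbital angular momentum determines which helicity amplitudes can contribute to a scattering process. For massive particles this question depends on the definition of relativistic spin. The front form \cite{Dirac} is well suited to it, because light-front helicities are unchanged by the kinematical boosts \cite{Soper}. Chiu and Brodsky \cite{CB} proved the invariance of the conservation law for $j^3$ under these boosts. They deduced that $|\Delta l^3|\le n$ at order $n$ in a renormalizable theory, since each vertex carries at most one power of transverse momentum. Instances of this rule were found earlier for gluons \cite{CS} and for massive gauge bosons \cite{CL}. When all particles are massless, stronger bounds are known for gauge theories \cite{ChS,CHS} and for gravity \cite{BHRSW}. Counting momenta in a covariant vertex does not settle the general massive case, because the wavefunctions and propagators of massive spinning particles supply further powers of momentum, whose cancellation depends on the theory.

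We shall show that the selection rule follows from unitarity and the high-energy growth of physical amplitudes alone. This gives a bound on $|\Delta l^3|$ for arbitrary masses, spins and interactions, Eq.~(\ref{rule}), of which the renormalizable rule is the simplest case. We shall also show that the two ends of the range of $\Delta l^3$ are invariant under all Lorentz transformations, including the dynamical ones, and that they obey a \textit{lower} bound, Eq.~(\ref{lower}). Together the two bounds limit the spin of a massive particle. For four massive particles we determine exactly how many amplitudes survive the rule in the cases of main interest.

Our induction on the number of legs uses two known ideas. One is the addition of total helicities across a pole \cite{ChS}. The other is the comparison of total helicity with dimension, by which Cohen, Elvang and Kiermaier \cite{CEK} decide whether an amplitude is fixed by its poles. Their analysis includes massive fermions and vectors, and a related criterion for higher spin, which assumes a finite massless limit, is given in \cite{Jeong}. Those works take the couplings and their dimensions as input. Here nothing is assumed about the form of the vertices or about a massless limit. The consequences of tree unitarity for spins up to one are derived in \cite{CLT,Trott}; we do not restrict the spin.

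In Section 2, we express light-front helicity amplitudes in terms of two-component spinors. In Section 3, we prove the invariance of the range of $\Delta l^3$ and the lower bound. In Section 4, we prove the selection rule, show that it is optimal, and apply it. Section 5 contains the conclusions. Appendix (A) treats the kinematics at fixed longitudinal momenta, and Appendix (B) the amplitudes of four massive particles.

\section{Spin States and Amplitudes in the Front Form}
We write $p^\pm=p^0\pm p^3$, $p^\R=p^1+ip^2$ and $p^\Lf=p^1-ip^2$, and identify a momentum with the matrix
\begin{equation}
p=\begin{bmatrix}p^+&p^\Lf\\ p^\R&p^-\end{bmatrix},\qquad \det p=m^2 .
\end{equation}
For complex momenta $p^\R$ and $p^\Lf$ are independent. A Lorentz transformation acts by $p\to Up\tilde U^T$ with $U,\tilde U\in SL(2,\mathbb C)$, and it is real if $\tilde U=U^*$. Spinors transform as $\chi\to U\chi$ and $\tilde\chi\to\tilde U\tilde\chi$. Their invariant products are $\ang{\chi\psi}=\chi^T\epsilon\psi$ and $[\tilde\chi\tilde\psi]=\tilde\chi^T\epsilon\tilde\psi$, where $\epsilon_{12}=-\epsilon_{21}=1$.

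The orientation of the light front is specified by two nonzero spinors $\eta$ and $\tilde\eta$, with $\tilde\eta=\eta^*$ for a real orientation. For each momentum we define
\begin{equation}
\xi=p\,\epsilon\,\tilde\eta,\qquad p^+=\ang{\xi\eta}. \label{xi}
\end{equation}
The standard choice $\eta=\tilde\eta=(0,1)^T$ gives $\xi=(p^+,p^\R)^T$. Changing the orientation at fixed momenta is equivalent to Lorentz transforming the momenta at fixed orientation. Helicity states are defined when $p^+\neq0$.

We count all particles as incoming, so that an outgoing particle appears with its momentum and helicity reversed. The connected amplitude with light-front helicities $\lambda=(\lambda_1,\dots,\lambda_N)$ is denoted by $A_\lambda$. By the conservation of $j^3$ \cite{CB}, the orbital angular momentum changes by the integer
\begin{equation}
\Delta l^3=h\equiv\sum_{i=1}^N\lambda_i .
\end{equation}
Equivalently, under a rotation $\rho=e^{i\phi}$ about the $z$-axis,
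\begin{equation}
A_\lambda(p_i^+,\rho\, p_i^\R,\rho^{-1}p_i^\Lf)=\rho^{\,h}A_\lambda(p_i^+,p_i^\R,p_i^\Lf). \label{weight}
\end{equation}

\subsection{Massive particles}
A massive spin-$\frac12$ state is determined by one chiral half $\chi$ of its Dirac spinor. The other half $\tilde\chi$ follows from the Dirac equation
\begin{equation}
m\chi=p\,\epsilon\,\tilde\chi . \label{dirac}
\end{equation}
For the light-front spinors \cite{LB}, helicity $+\frac12$ has $\chi=\xi/\sqrt{p^+}$ and helicity $-\frac12$ has $\chi=m\eta/\sqrt{p^+}$. States of higher spin are symmetrized products of these. We can therefore collect all the helicity amplitudes at given momenta into one polynomial,
\begin{equation}
\M(\chi_1,\chi_2,\dots)=\sum_\lambda A_\lambda\prod_{i}\binom{2s_i}{s_i+\lambda_i}^{1/2}a_i^{\,s_i+\lambda_i}\,b_i^{\,s_i-\lambda_i},
\qquad
\chi_i=\frac{a_i\,\xi_i+b_i\,m_i\eta}{\sqrt{p_i^+}} , \label{M}
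\end{equation}
where $i$ runs over the massive legs and $s_i$ are their spins. This is the usual spinor amplitude \cite{Stapp,AHH}. It is homogeneous of degree $2s_i$ in $\chi_i$. A change of orientation changes the basis in which each $\chi_i$ is expanded, but not $\M$ itself.

\subsection{Massless particles}
The helicity of a massless particle is Lorentz invariant, and a change of orientation only multiplies its state by a nonzero factor. We keep the massless helicities fixed in Eq.~(\ref{M}) and ignore this factor. We shall use the notation
\begin{equation}
S=\sum_{\rm massive}s_i,\qquad h_0=\sum_{\rm massless}\lambda_i .
\end{equation}
The term with $A_\lambda$ in Eq.~(\ref{M}) then has total degree $S+h-h_0$ in the $a_i$ and total degree $S-h+h_0$ in the $b_i$.

\section{The Range of $\Delta l^3$: An Invariant of the Full Lorentz Group}
In this section the momenta are fixed and $\M\neq0$. We use only Lorentz covariance, so the results hold for exact amplitudes and for composite as well as elementary particles.

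\subsection{An example with two fermions}
Consider the chiral Yukawa amplitude $\M=\ang{\chi_1\chi_2}$. Eq.~(\ref{M}) gives
\begin{equation}
A_{++}=\frac{p_1^+p_2^\R-p_2^+p_1^\R}{\sqrt{p_1^+p_2^+}},\quad
A_{+-}=\frac{m_2\,p_1^+}{\sqrt{p_1^+p_2^+}},\quad
A_{-+}=\frac{-m_1\,p_2^+}{\sqrt{p_1^+p_2^+}},\quad A_{--}=0 .
\end{equation}
A dynamical Lorentz transformation mixes the helicities of the two particles by different Wigner rotations. Even so, $A_{--}$ vanishes in every frame, and the range $0\le\Delta l^3\le1$ is preserved. The reason is that $\chi_1$ and $\chi_2$ are coupled to total spin zero.

\subsection{Invariance of the range}
Let $SL(2,\mathbb C)$ act on all the $\chi_i$ simultaneously, with the momenta held fixed. This action decomposes $\M$ into components of definite total spin, according to the Clebsch--Gordan series of $s_1\otimes s_2\otimes\cdots$. Let $J$ be the largest total spin whose component is nonzero. Define $\tilde J$ in the same way after expressing $\M$ through the $\tilde\chi_i$. A Lorentz transformation acts on the arguments of $\M$ by a common matrix and so respects these decompositions. Hence $J$ and $\tilde J$ are Lorentz invariant.

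We shall show that, for every orientation, the nonzero amplitudes satisfy
\begin{equation}
h_0-J\le\Delta l^3\le h_0+\tilde J , \label{range}
\end{equation}
and that both ends are attained except for finitely many directions of $\eta$ and $\tilde\eta$.

Choose one spinor $\zeta$ with $\ang{\zeta\eta}=1$ and write $\chi_i=a_i'\zeta+b_i'\eta$. In this common basis, a monomial of total degree $S+\mu$ in the $a_i'$ has magnetic quantum number $\mu$. Only $\mu\ge-J$ can occur in $\M$. The coefficients with $\mu=-J$ are the lowest components of the spin-$J$ part of $\M$. They are homogeneous polynomials of degree $2J$ in $\eta$, and they are not all identically zero. Therefore
\begin{equation}
\M\ \text{vanishes to order at least } S-J \text{ at } \chi_1=\chi_2=\dots=\eta , \label{ordL}
\end{equation}
for every $\eta$, and the order is exactly $S-J$ for all but finitely many directions of $\eta$. By Eqs.~(\ref{xi}) and (\ref{dirac}), $\tilde\chi_i\propto\tilde\eta$ means $\chi_i\propto\xi_i$. The same argument thus gives, for every $\tilde\eta$,
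\begin{equation}
\M\ \text{vanishes to order at least } S-\tilde J \text{ at } (\chi_1,\chi_2,\dots)=(\xi_1,\xi_2,\dots) , \label{ordR}
\end{equation}
again with equality for all but finitely many directions.

An order of vanishing does not depend on the coordinates. In the coordinates of Eq.~(\ref{M}), the first order is the smallest value of $S+h-h_0$ among the nonzero $A_\lambda$, and the second is the smallest value of $S-h+h_0$. This proves Eq.~(\ref{range}).

\underline{Remark A} A bound $|\Delta l^3|\le j$ in all frames is therefore equivalent to
\begin{equation}
J\le j+h_0,\qquad \tilde J\le j-h_0 . \label{cov}
\end{equation}
This form makes no reference to the light front. It removes entire spin multiplets from the amplitude, and it can be imposed in any spin basis.

\subsection{A lower bound on the range}
Let particle 1 be massive, and suppose that no other massive momentum is proportional to $p_1$. We shall show that
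\begin{equation}
J+\tilde J\ge 2s_1 . \label{lower}
\end{equation}

The idea is to use a complex orientation with $p_1^+=0$, for which Eqs.~(\ref{ordL}) and (\ref{ordR}) still hold. Given $\eta$, choose $\tilde\eta$ so that $\xi_1=\eta$. Then $\xi_i=p_ip_1^{-1}\eta$. For a massive leg $i\neq1$, the polynomial $\ang{\xi_i\eta}$ is not identically zero in $\eta$, because $p_ip_1^{-1}$ is not a multiple of the identity. Moreover
\begin{equation}
f(\chi_2,\dots)=\M(\eta,\chi_2,\dots)
\end{equation}
is the zero polynomial for at most finitely many directions of $\eta$. We can thus fix $\eta$ so that $f\neq0$ and $(\xi_i,\eta)$ is a basis for every massive $i\ne1$.

Expand $f$ in these bases. Since $\xi_1=\eta$, the points in Eqs.~(\ref{ordL}) and (\ref{ordR}) both have $\chi_1=\eta$. Every monomial of $f$ therefore has degree at least $S-J$ in the coefficients of the $\xi_i$, and degree at least $S-\tilde J$ in the coefficients of $\eta$. Its total degree is $2(S-s_1)$. Hence $2S-J-\tilde J\le2S-2s_1$, which is Eq.~(\ref{lower}).

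\underline{Remark B} The bound is attained by $\M=\ang{\chi_1\chi_2}^{2s_1}$, which has $J=0$ and $\tilde J=2s_1$. Since $\Delta l^3$ is an integer, Eqs.~(\ref{range}) and (\ref{lower}) show that in a generic frame some nonzero amplitude has
\begin{equation}
|\Delta l^3|\ge\lceil s_1\rceil . \label{ceil}
\end{equation}

\section{Selection Rule for Orbital Angular Momentum from Unitarity}
We now consider the Lorentz-covariant tree amplitudes of a local unitary theory. We use the following standard properties and nothing else.

\begin{enumerate}
\item \underline{Locality} One analytic function $A_\lambda$ describes all crossed channels. Let $P_I$ be the total momentum of a set $I$ of legs, with $2\le|I|\le N-2$. After multiplication by a \textit{finite} product of distinct factors $P_I^2-m_X^2$, the amplitude is a polynomial in the momentum components and in the $(p_i^+)^{\pm1/2}$.\footnote{Contributions supported only on special complex momenta, such as those of \cite{GLSSW}, are not part of $A_\lambda$.}

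\item \underline{Factorization} Fix generic $p_i^+$. Near a generic point of any component of the hypersurface $P_I^2=m_X^2$,
\begin{equation}
A_\lambda=\sum_X\frac{A(I\to X)\,A(X,I^c)}{m_X^2-P_I^2}+\text{regular}, \label{fact}
\end{equation}
up to crossing phases. Here $I^c$ denotes the remaining legs, and the finite sum runs over species and helicities of mass $m_X$. If several channels are singular on the same component, as happens for four massless legs \cite{Trott}, their contributions are added.

\item \underline{Positivity} All states have positive norm, and $A(X\to12)$ is the complex conjugate of $A(12\to X)$ at the conjugate momenta. In the direct channel of $12\to12$, Eq.~(\ref{fact}) holds with these two factors and no extra phase.

\item \underline{Growth} For $N\ge4$, the physical $2\to N-2$ amplitudes are $O(E^{\gamma_N})$ when the energy $E\to\infty$ with all $P_I^2/E^2$ tending to nonzero limits. We take $\gamma_4\ge-2$, which can always be arranged by weakening the bound.
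\end{enumerate}

The last property involves only real momenta. It is the same for light-front and Jacob--Wick helicities, which are related by a unitary matrix. No growth condition is imposed on three-point amplitudes. By the first property, Lorentz covariance and Eq.~(\ref{weight}) extend to complex transformations.

Define the integers
\begin{equation}
j_3=\Big\lfloor 1+\frac{\gamma_4}{2}\Big\rfloor,\qquad
j_N=\max\Big\{\lfloor\gamma_N\rfloor,\ \max_{3\le N'\le N-1}\big(j_{N'}+j_{N+2-N'}\big)\Big\}\quad(N\ge4). \label{jN}
\end{equation}

\underline{Selection rule} \textit{For any masses and spins, an $N$-point tree amplitude vanishes identically unless}
\begin{equation}
|\Delta l^3|\le j_N . \label{rule}
\end{equation}
\textit{In particular, for a positive integer $r$,}
\begin{equation}
\gamma_4<2r,\quad \gamma_N<r(N-2)+1\ \ (N\ge5)\qquad\Longrightarrow\qquad|\Delta l^3|\le r(N-2). \label{ruler}
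\end{equation}

Eq.~(\ref{ruler}) follows from Eq.~(\ref{rule}), because its hypotheses give $j_3\le r$ and then $j_N\le r(N-2)$ by induction. We prove Eq.~(\ref{rule}) first for $N=3$ and then for all $N$.

\subsection{Three-point amplitudes}
Consider $12\to X$. By kinematical boosts we set the total momentum to $P^+=1$, $P^\perp=0$. The two particles have fractions $x_1+x_2=1$, which we take generic and positive, and transverse momenta $\pm k^\perp$. Their squared invariant mass is
\begin{equation}
s=\frac{\kappa+x_2m_1^2+x_1m_2^2}{x_1x_2},\qquad \kappa=k^\R k^\Lf .
\end{equation}
The amplitude is a polynomial in $k^\R$ and $k^\Lf$, and the condition $s=m_X^2$ fixes $\kappa$. Eq.~(\ref{weight}) then leaves only the form familiar from light-cone cubic vertices \cite{BBB,Metsaev},
\begin{equation}
A(12\to X)=\begin{cases}C_X\,(k^\R)^{h_X},&h_X\ge0,\\ C_X\,(k^\Lf)^{-h_X},&h_X<0,\end{cases}
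\qquad h_X=\lambda_1+\lambda_2-\lambda_X , \label{three}
\end{equation}
where $C_X$ depends on $x_1$. We shall show that $C_X=0$ if $|h_X|>1+\gamma_4/2$. The argument is a superconvergence relation \cite{AFRF} in which every term is nonnegative.

Let $A$ be the elastic amplitude $12\to12$ in which each particle keeps its helicity and its fraction, while $k^\perp$ changes to $k'^\perp$. Energy conservation requires $k'^\R k'^\Lf=\kappa$. Since $A$ has $h=0$, a complex rotation brings the momenta to
\begin{equation}
(k^\R,k^\Lf,k'^\R,k'^\Lf)=(w,\ \kappa/w,\ \kappa,\ 1)
\end{equation}
without changing $A$. Real scattering corresponds to $\kappa>0$ and $w=\kappa\omega$ with $|\omega|=1$. The other Mandelstam variables are
\begin{equation}
t=w-2\kappa+\frac{\kappa^2}{w},\qquad u=2m_1^2+2m_2^2-s-t .
\end{equation}
By locality, $A$ is a polynomial $\mathcal N$ in $\kappa$, $w$ and $1/w$, divided by a finite number $\nu$ of pole factors. Each $t$- or $u$-channel factor has the form
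\begin{equation}
\pm w\Big(1+\frac{c\kappa+c'}{w}+\frac{\kappa^2}{w^2}\Big)=\pm\kappa\omega\Big(1+\frac{c+c'/\kappa}{\omega}+\frac1{\omega^2}\Big), \label{factor}
\end{equation}
with constants $c$ and $c'$. We expand $A$ at large $w$ and fixed $\kappa$,
\begin{equation}
A=\sum_{d\le d_{\max}}f_d(\kappa)\,w^d ,
\end{equation}
and determine first the poles and then the growth of the coefficients.

By the left side of Eq.~(\ref{factor}), the $t$- and $u$-channel factors contribute only polynomials in $\kappa$ to this expansion. Thus $f_d$ is rational, with simple poles at $s=m_X^2$ only. Since $t$ and $u$ vary with $w$ on these poles, only the $s$-channel contributes to the residues, and Eq.~(\ref{fact}) extends by continuity to equal initial and final fractions. By Eq.~(\ref{three}) and positivity, a state with $h_X>0$ contributes $|C_X|^2w^{h_X}$, while a state with $h_X\le0$ contributes no positive power of $w$. For every $d>0$ we obtain
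\begin{equation}
f_d=\text{polynomial in }s\ +\sum_{X:\;h_X=d}\frac{|C_X|^2}{m_X^2-s}. \label{fd}
\end{equation}

Now put $w=\kappa\omega$. For $|\omega|=1$ and $\omega\neq\pm1$, the limit $\kappa\to\infty$ is a real fixed-angle limit with $E^2\propto\kappa$. Hence $\mathcal N(\kappa,\kappa\omega)=O(\kappa^{\nu+\gamma_4/2})$ for these $\omega$. The coefficient of any higher power of $\kappa$ is a Laurent polynomial in $\omega$ with infinitely many zeros, so it vanishes identically. Each $s$-channel factor is linear in $\kappa$. By the right side of Eq.~(\ref{factor}), the inverse of each remaining factor is a series in $1/\omega$ whose coefficients are $O(1/\kappa)$. The coefficient of $\omega^d$ in $A$, which is $\kappa^df_d$, is therefore $O(\kappa^{\gamma_4/2})$, and
\begin{equation}
f_d=O\big(s^{\gamma_4/2-d}\big).
\end{equation}

If $d>1+\gamma_4/2$, then $f_d$ falls faster than $1/s$. The polynomial in Eq.~(\ref{fd}) must be absent, and the coefficient of $1/s$ gives
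\begin{equation}
\sum_{X:\;h_X=d}|C_X|^2=0 .
\end{equation}
Each of these couplings thus vanishes for generic $x_1$, and so identically. Interchanging $\R$ and $\Lf$ gives the same conclusion for $h_X=-d$. This proves Eq.~(\ref{rule}) for $N=3$.

\subsection{Amplitudes with any number of legs}
We need the following fact, which is proved in Appendix A. For $N\ge4$,
\begin{equation}
\text{if all pole terms of }A_\lambda\text{ in Eq.~(\ref{fact}) vanish and }|h|>\gamma_N,\text{ then }A_\lambda=0 . \label{lemma}
\end{equation}
The reason is that such an amplitude is a polynomial in the transverse momenta, and a polynomial which carries $h$ units of orbital angular momentum grows at least as fast as $E^{|h|}$.

Assume that Eq.~(\ref{rule}) holds for fewer than $N$ legs, and let $A_\lambda$ have $N$ legs and $|h|>j_N$. The two factors in any term of Eq.~(\ref{fact}) have $N'$ and $N''=N+2-N'$ legs, with $3\le N'\le N-1$. The helicity of $X$ enters them with opposite signs, so their total helicities satisfy $h'+h''=h$. Since $|h|>j_{N'}+j_{N''}$, either $|h'|>j_{N'}$ or $|h''|>j_{N''}$, and the term vanishes. We also have $|h|>\gamma_N$, because $|h|$ is an integer larger than $\lfloor\gamma_N\rfloor$. Eq.~(\ref{lemma}) now gives $A_\lambda=0$, which completes the proof of the selection rule.

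\subsection{Gauge theory and gravity}
Renormalizable theories, including spontaneously broken gauge theories, satisfy the tree-unitarity condition $\gamma_N=4-N$ \cite{CLT}. Eq.~(\ref{ruler}) with $r=1$ then gives the bound of \cite{CB} at order $n=N-2$. We see that this bound needs only $\gamma_4<2$ and $\gamma_N<N-1$.

Two-derivative gravity has $\gamma_N=2$. Eq.~(\ref{ruler}) with $r=2$ gives, for every theory with this growth,
\begin{equation}
|\Delta l^3|\le 2(N-2) . \label{grav}
\end{equation}
One example is Einstein gravity minimally coupled to a massive scalar. Another is higher-dimensional Einstein gravity on a flat torus, which contains massive spin-2 particles. Its amplitudes are the higher-dimensional ones at fixed internal momenta, so they are $O(E^2)$, and conservation of the internal momenta leaves finitely many poles in each. In four-dimensional variables this growth results from cancellations among diagrams of order up to $E^{10}$ already for $N=4$ \cite{KK}. Our proof does not have to follow these cancellations.

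Both bounds are attained for every $N$. Take a pair of scalars of mass $m\neq0$ and $N-2$ photons ($r=1$) or gravitons ($r=2$) of positive helicity, so that $h=r(N-2)$. For $N=3$ this is the minimal coupling, which is nonzero. For $N\ge4$, consider the pole at $m^2$ in the channel of one scalar and one massless boson. Only the scalar is exchanged there, so the residue is the product of the three-point amplitude and the amplitude of the same type with $N-1$ legs. It is nonzero by induction. The stronger bounds of the massless theories \cite{ChS,BHRSW} therefore cannot hold once masses are allowed.

\underline{Remark C} None of the strict inequalities in Eq.~(\ref{ruler}) can be relaxed to an equality. Let $h=r(N-2)+1$, and let $F$ and $F'$ be the linearized chiral field strengths of two massless fields of helicity $h/2$. Couple them to a massless scalar by $\varphi^{N-2}F_{\alpha_1\dots\alpha_h}F'^{\alpha_1\dots\alpha_h}+{\rm h.c.}$ The $N$-point amplitude has $|\Delta l^3|=h$ and violates the conclusion. By dimensional analysis, a tree with $v$ vertices and $N'=v(N-2)+2$ legs scales with the exponent
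\begin{equation}
vh-2(v-1)=r(N'-2)+2-v .
\end{equation}
For $N=3$ this gives $\gamma_4=2r$, and for $N\ge5$ it gives $\gamma_N=r(N-2)+1$. In each case all the other inequalities hold.

\subsection{Bound on the spin of a massive particle}
Suppose that a massive particle of spin $\sigma$ appears in some nonzero tree amplitude. We shall show that
\begin{equation}
\gamma_4\ge2\lceil\sigma\rceil-2\qquad\text{or}\qquad\gamma_N\ge\lceil\sigma\rceil\ \text{ for some }N\ge4 . \label{spin}
\end{equation}

Choose such an amplitude with the smallest number $N$ of legs. It is nonzero at some point where no two momenta are proportional. For $N\ge4$ a generic point will do, and for $N=3$ Eq.~(\ref{three}) shows that we may take $(k^\R,k^\Lf)\neq(0,0)$. By Eq.~(\ref{ceil}), it has a nonzero component with $|h|\ge\lceil\sigma\rceil$. If $N=3$, then $\lceil\sigma\rceil\le j_3$, which is the first alternative. If $N\ge4$, every pole term contains an amplitude of the same particle with fewer legs, and so vanishes. Eq.~(\ref{lemma}) then gives the second alternative.

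Thus tree unitarity requires $\sigma\le1$, and gravitational growth $\gamma_N\le2$ requires $\sigma\le2$, whatever other particles are present. The $W$ boson and the Kaluza--Klein graviton attain these limits. Faster growth is known to be forced for restricted spectra, such as one massive spin-2 particle with scalars and vectors \cite{BHR}.

\underline{Remark D} Count a vertex with $v$ legs as order $v-2$, so that an $L$-loop amplitude has order $n=N-2+2L$. Consider a theory with $\gamma_N\le4-N$ and $r=1$, or with $\gamma_N\le2$ and $r=2$, whose massless particles have $|\lambda|\le r$. By Eq.~(\ref{spin}) the interacting massive particles also have spin at most $r$. For $L\ge1$ we then have $|\Delta l^3|\le rN\le rn$ simply by adding helicities. Hence $|\Delta l^3|\le rn$ holds at every order, and its content for connected amplitudes lies at tree level.

\subsection{Scattering of four massive particles}
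In a single frame, the selection rule sets only a few amplitudes to zero. Its covariant form, Eq.~(\ref{cov}), also gives linear relations among the remaining ones. We now count them.

Consider four massive particles at momenta where the Gram determinant of $p_1,p_2,p_3$ is nonzero. For real scattering this excludes only thresholds and the forward and backward directions. Let $q=S-j$, and suppose that $1\le q\le2s_i$ for all $i$. We prove in Appendix B.1 that the conditions $J\le j$ and $\tilde J\le j$ are independent, and that the amplitudes obeying both form a space of dimension
\begin{equation}
\prod_{i=1}^4(2s_i+1)-\sum_{e=0}^{q-1}(e+1)(e+2)(2S-2e+1). \label{count}
\end{equation}
Taking $j=2$ for renormalizable theories and $j=4$ for gravity, we find:

\begin{center}
\begin{tabular}{llcccc}
\hline
Spins & Example & $j$ & Amplitudes & Zeros in one frame & Independent\\
\hline
$\frac12,\frac12,1,1$ & $t\bar t\to WW$ & 2 & 36 & 2 & 22\\
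$1,1,1,1$ & $WW\to WW$ & 2 & 81 & 10 & 21\\
$2,2,2,2$ & Kaluza--Klein & 4 & 625 & 70 & 125\\
\hline
\end{tabular}
\end{center}

The relations hold at any energy and for unequal masses. They use no discrete symmetry, and their coefficients depend only on the external momenta.

In the last two cases the relations can be solved explicitly. Write $\ang{ij}=\ang{\chi_i\chi_j}$ and $[ij]=[\tilde\chi_i\tilde\chi_j]$, and define
\begin{equation}
z_{ij}=\ang{ij}[kl],\qquad y=\ang{12}\ang{34}[13][42]-\ang{13}\ang{42}[12][34], \label{zy}
\end{equation}
where $(ijkl)$ is an even permutation of $(1234)$. There are six quantities $z_{ij}=z_{ji}$. We prove in Appendix B.2 that the allowed amplitudes are exactly
\begin{equation}
\M_{\text{spin }1}=G_2(z)+y\,G_0,\qquad \M_{\text{spin }2}=G_4(z)+y\,G_2(z), \label{form}
\end{equation}
where each $G_d$ is a homogeneous polynomial of degree $d$ whose coefficients depend on the momenta. Every tree amplitude of four massive vectors in a renormalizable theory can thus be written with two angle brackets and two square brackets in each term, with no momentum inserted between the spinors.

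\section{Discussion}
We have derived the selection rule for light-front orbital angular momentum from locality, unitarity and fixed-angle growth. The derivation in \cite{CB} relies on the form of renormalizable vertices. Here the restriction on the three-point vertices is itself a result, and Eq.~(\ref{rule}) applies to any masses, spins and interactions. It gives $|\Delta l^3|\le N-2$ under conditions much weaker than renormalizability, and $|\Delta l^3|\le2(N-2)$ for gravity. Both bounds are attained at every multiplicity.

The two ends of the range of $\Delta l^3$ are fixed by the Lorentz-invariant spins $J$ and $\tilde J$. This led to the nonperturbative inequality $J+\tilde J\ge2s_1$, and from it to the bound on the spin of an interacting massive particle. It also gave the full content of the rule when all frames are used together: 60 relations for four massive vectors, of which 10 are visible as zeros in any one frame.

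Our results concern on-shell amplitudes, and they do not address the off-shell vertices also discussed in \cite{CB}. The assumption of finitely many poles cannot simply be dropped. String amplitudes are soft at fixed angle, yet they involve massive particles of unbounded spin. Warped compactifications also exchange infinitely many states in each amplitude, and our proof does not cover them.

\begin{appendices}

\section{Kinematics at Fixed Longitudinal Momenta}
In this appendix we prove Eq.~(\ref{lemma}).

\subsection{Amplitudes without poles}
Consider $2\to N-2$ scattering with $N\ge4$, $P^+=1$ and $P^\perp=0$, and fix generic positive momentum fractions. The squared invariant mass of either state is $\sum_a(p_a^\R p_a^\Lf+m_a^2)/x_a$. Its transverse part is a positive definite form in the relative momenta, of which there is one in the initial state and $N-3$ in the final state. After a real linear change of these variables, energy conservation reads
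\begin{equation}
B(k)\equiv k_1^\R k_1^\Lf-\sum_{a=2}^{N-2}k_a^\R k_a^\Lf=B_0 , \label{quadric}
\end{equation}
where the real constant $B_0$ depends on the masses and fractions.

The form $B$ is nondegenerate in $2N-4\ge4$ complex variables. The quadric (\ref{quadric}) is therefore irreducible, and it is smooth except for the origin when $B_0=0$. A hypersurface whose singularities have codimension at least two is normal. On a normal affine variety, a rational function with no pole in codimension one is the restriction of a polynomial \cite[II.6.3A and II.8.23]{Hartshorne}.

By locality, $A_\lambda$ is a rational function on the quadric, with possible poles only at $P_I^2=m_X^2$. If all pole terms in Eq.~(\ref{fact}) vanish, then $A_\lambda$ is the restriction of a polynomial $f(k)$.

\subsection{Growth of a polynomial amplitude}
Suppose that $A_\lambda\ne0$ on the quadric, and choose $f$ of the smallest possible degree $d$. The quadric is invariant under rotations, so we may project $f$ onto the weight $h$ of Eq.~(\ref{weight}) without raising its degree. In each monomial, the degrees in $k^\R$ and $k^\Lf$ then differ by $h$. Hence $d\ge|h|$.

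Let $f_{\rm top}$ be the part of $f$ of degree $d$. It is not divisible by $B$, since otherwise replacing a factor $B$ by $B_0$ would lower the degree. For real momenta $B$ is indefinite, and any open piece of the real cone $B=0$ is Zariski dense in the irreducible complex cone. Thus $f_{\rm top}(\hat k)\neq0$ at a generic point $\hat k$ of the real cone. The same is true of the quadratic part of each $P_I^2$, which has rank $2|I|-2$, strictly between $0$ and the rank of $B$.

For large $E$, the real momenta
\begin{equation}
k_1=E\hat k_1\sqrt{1+\frac{B_0}{E^2|\hat k_1|^2}},\qquad k_a=E\hat k_a\quad(a\ge2)
\end{equation}
solve Eq.~(\ref{quadric}), and all $P_I^2/E^2$ tend to nonzero limits. Along this path
\begin{equation}
A_\lambda=E^df_{\rm top}(\hat k)+O(E^{d-1}).
\end{equation}
The growth condition gives $\gamma_N\ge d\ge|h|$. If $|h|>\gamma_N$, the amplitude must therefore vanish for all generic fractions. It then vanishes on a dense subset of the physical region, and so identically by analytic continuation.

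\section{Amplitudes of Four Massive Particles}
We regard the spinors $\chi_i$, up to scale, as a point of $Y=(\mathbb P^1)^4$. Let $H_i$ be the hyperplane class of the $i$-th factor and $H=\sum_iH_i$. At fixed momenta, $\M$ is a section of the line bundle $\mathcal L$ of class $\sum_i2s_iH_i$. Let $\Gamma$ be the curve on which all $\ang{ij}$ vanish, and $\tilde\Gamma$ the curve on which all $[ij]$ vanish. By Section 3.2, the conditions $J,\tilde J\le j$ say exactly that $\M$ vanishes to order $q=S-j$ along both curves.

\subsection{Counting the relations}
We first note that no three legs can have both proportional $\chi_i$ and proportional $\tilde\chi_i$. Otherwise, taking these common directions as $\eta$ and $\tilde\eta$, Eqs.~(\ref{xi}) and (\ref{dirac}) would give $p_i^+=0$ for three legs, and hence for all four. The momenta would then be orthogonal to a nonzero null vector, which is impossible when their Gram determinant is nonzero. In particular, $\Gamma$ and $\tilde\Gamma$ are disjoint.

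Next we show that the six $z_{ij}$ generate the ideal sheaf $\mathcal I$ of $\Gamma\cup\tilde\Gamma$. At a point off both curves, at most three angle brackets vanish, and three vanish only if they belong to one triple of legs. The same holds for the square brackets. If all six $z_{ij}$ vanished, we would have, say, $\ang{12}=\ang{13}=\ang{23}=0$ with the other angle brackets nonzero. Then $z_{14}=z_{24}=z_{34}=0$ would force $[23]=[13]=[12]=0$, which has just been excluded.

At a point of $\Gamma$, the pairs with $[kl]=0$ are mutually disjoint, for the same reason. The pairs $(ij)$ whose complementary bracket $[kl]$ is nonzero therefore form a connected graph on the four legs. The corresponding $\ang{ij}$ are differences of local coordinates, and they generate the ideal of $\Gamma$. The same argument applies to $\tilde\Gamma$.

Let $\hat Y$ be the blow-up of $Y$ along both curves, with total exceptional divisor $\mathcal E$. We have shown that $\mathcal D=H-\mathcal E$ is generated by the sections $z_{ij}$, so it is nef. Each curve has $H$-degree 4 and a normal bundle of degree 6. The blow-up formula \cite[Section 4.4]{Fulton} gives
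\begin{equation}
\mathcal D^4=24-2\,(4\cdot4-6)=4>0 ,
\end{equation}
so $\mathcal D$ is also big. The curves have codimension three, so the canonical class is $K=-2H+2\mathcal E=-2\mathcal D$. For $q\le2s_i$, the class
\begin{equation}
\mathcal L-q\mathcal E-K=(q+2)\mathcal D+\sum_i(2s_i-q)H_i
\end{equation}
is nef and big.

The Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{Lazarsfeld} states that, on a smooth complex projective variety, the sum of $K$ and a nef and big divisor has no higher cohomology. Hence $H^1(\hat Y,\mathcal L-q\mathcal E)=0$. The direct image of $\mathcal O(-q\mathcal E)$ is $\mathcal I^q$, so the Leray sequence gives $H^1(Y,\mathcal I^q\otimes\mathcal L)=0$. The expansions of $\M$ to order $q-1$ along $\Gamma$ and along $\tilde\Gamma$ can thus be prescribed independently, and the numbers of conditions from the two curves add.

The condition $J\le j$ removes the total spins $S-e$ with $0\le e\le q-1$. Since $e<2s_i$, spin $S-e$ occurs with multiplicity $\binom{e+3}{3}-\binom{e+2}{3}=\frac12(e+1)(e+2)$, and each multiplet has $2S-2e+1$ components. Doubling this count gives Eq.~(\ref{count}).

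\subsection{Solving the relations}
Let all four spins equal $q/2$. The allowed space is then $R_q=H^0(\hat Y,q\mathcal D)$, with $\dim R_2=21$ and $\dim R_4=125$. By construction $z_{ij}\in R_1$ and $y\in R_2$.

Put $\alpha_1=\ang{12}\ang{34}$, $\alpha_2=\ang{13}\ang{42}$ and $\alpha_3=\ang{14}\ang{23}$, and define $\tilde\alpha_a$ in the same way with square brackets. Each triple sums to zero by the Schouten identity. The products $c_a=\alpha_a\tilde\alpha_a$ equal $z_{12}z_{34}$, $z_{13}z_{24}$ and $z_{14}z_{23}$, and
\begin{equation}
\alpha_1\tilde\alpha_2-\alpha_2\tilde\alpha_1=y,\qquad \alpha_1\tilde\alpha_2+\alpha_2\tilde\alpha_1=c_3-c_1-c_2 . \label{alpha}
\end{equation}
We therefore have a homomorphism to $R=\bigoplus_qR_q$ from the graded ring
\begin{equation}
T=\mathbb C[z_{ij},y]\big/\big(y^2-(c_3-c_1-c_2)^2+4c_1c_2\big),\qquad \dim T_q=\binom{q+5}{5}+\binom{q+3}{5},
\end{equation}
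where $z_{ij}$ has degree one and $y$ has degree two. The ring $T$ is a domain, because the quartic in the $z_{ij}$ is not a square. We shall determine the kernel $\mathfrak p$ of this homomorphism.

We first show that $(z,y)$, up to its weighted rescaling, determines a generic point of $Y$. Suppose that $\chi_i$ and $\chi_i'$ give the same values. By Eq.~(\ref{alpha}) they have the same cross ratios $\alpha_1/\alpha_2$ and $\tilde\alpha_1/\tilde\alpha_2$. After rescaling the $\chi_i'$, we thus have $\chi_i'=V\chi_i$ and $\tilde\chi_i'=\tau_i\tilde V\tilde\chi_i$, with invertible matrices $V,\tilde V$ and numbers $\tau_i$. The $z_{ij}$ are proportional only if all $\tau_i$ are equal, so we absorb them into $\tilde V$. Eq.~(\ref{dirac}) then becomes
\begin{equation}
m_iV\chi_i=p_i\,\epsilon\,\tilde V\tilde\chi_i ,\qquad i=1,\dots,4 .
\end{equation}
Conversely, every invertible solution of these equations gives a point with the same $(z,y)$ up to scale. The equations are linear in $(V,\tilde V)$, so the generic fiber is irreducible. It is also finite, since $\mathcal D^4>0$. Hence it is a single point.

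It follows that $T/\mathfrak p$ and $R$ have the same field of fractions. The ring $R$ is a finite module over $T/\mathfrak p$, because the $z_{ij}$ have no common zero on $\hat Y$. The dimensions of both rings in degree $q$ therefore grow as $\mathcal D^4q^4/4!=q^4/6$.

Since $\dim T_2=22>\dim R_2$, the kernel contains a nonzero element $\Phi$ of degree two. In degree $q$ the ring $T/(\Phi)$ has dimension
\begin{equation}
\dim T_q-\dim T_{q-2}=\binom{q+5}{5}-\binom{q+1}{5}, \label{hilb}
\end{equation}
which also grows as $q^4/6$. The ideal $\mathfrak p/(\Phi)$ thus has smaller Krull dimension than $T/(\Phi)$. But $T/(\Phi)$ is a complete intersection, hence unmixed, and it has no nonzero ideal of smaller dimension. We conclude that $\mathfrak p=(\Phi)$.

Eq.~(\ref{hilb}) is therefore the dimension of the image of $T_q$ in $R_q$. It equals 21 for $q=2$ and 125 for $q=4$, so the image is all of $R_q$ in both cases. This proves Eq.~(\ref{form}).

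\end{appendices}

\end{document}
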